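# Global functional observability and embedding of nonlinear networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A functional of the state of a nonlinear system can be reconstructed from measurements when a rank condition on Lie derivatives holds. This condition is local, only sufficient, and costly to check in networks. Here, we replace it with an exact condition on the graph, valid for almost every analytic dynamics on an arbitrary directed graph with arbitrary sensor nodes. The observability rank equals the number $k$ of nodes upstream of the sensors at every state, so there are no singular regions. A functional is globally observable for almost every dynamics if and only if it depends only on a set of nodes determined by one bipartite matching. We then prove a Takens theorem for networks: $2k+1$ samples suffice for the reconstruction, with no perturbation of the graph or the sensors. This holds for almost all sampling times. For sensors with self-loops, it also holds for any prescribed times, away from short periodic signals. The number $2k+1$ is optimal for every graph with self-loops at all nodes, one sensor, and $k\ge2$.

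## I. Introduction

Time series from a network are usually recorded at a few nodes, and often only a few other variables are of interest. Functional observability asks whether the recordings determine these variables. Building on the rank test of Hermann and Krener [1], Montanari, Freitas, Proverbio, and Gonçalves [2] gave a sufficient condition for the local functional observability of nonlinear systems, together with a local reconstruction map. Kravaris [3] developed related conditions for observer design. These results do not exclude distant states with the same output, and the reconstruction map can degenerate where the rank drops. They also require symbolic Lie derivatives, which led Ref. [2] to ask for graph-theoretical conditions.

Graph conditions are known for the complete [4] and functional [5] observability of linear networks. For nonlinear networks, Angulo, Aparicio, and Moog [6] showed that paths to the sensors suffice for structural observability, a local property at generic states. The closest work to ours is that of Joly [7]. Under sufficient conditions on the graph, he showed that a continuous record of one cell determines the upstream trajectories for a residual set of network vector fields.

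Embedding theory gives global reconstruction from finitely many samples or derivatives [8–11]. Its theorems, including the versions for forced and hierarchically coupled systems [12,13], use perturbations that may involve all variables of a subsystem. They therefore do not cover a sparse graph observed through one fixed variable, although network applications rely on reconstruction in that setting [14]. The passage to samples is not automatic, since a sampling schedule can itself create singularities [15].

In this paper, we solve these problems for generic network dynamics. First, we prove that the rank of the observable space is the same at every state, for every graph. Second, we determine exactly which functionals are globally observable. Third, we prove an embedding theorem with $2k+1$ samples and show that this number is optimal. To our knowledge, all three results are new. From Joly we take the strategy of propagating differences along edges and treating equilibria separately. When the graph has no obstruction, Theorem 1(ii) below is an analytic, measure-theoretic counterpart of his theorem, and we do not claim that case as new. The step to generic sampling times follows Sontag [16].

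Section II gives the background. Section III states the results, Sec. IV illustrates them, and Sec. V discusses their scope. The proofs are in the appendices.

## II. Background on functional observability of networks

Let $G$ be a directed graph whose nodes $1,\dots,n$ each carry one scalar variable. Self-loops are allowed but not assumed. Let $I(i)$ be the set of nodes with an edge to $i$, and let $u_i=x_{I(i)}$ be the vector of their states. For a nonempty set $S$ of sensor nodes, consider

$$
\dot x_i=f_i(u_i),\qquad y=h(x)=x_S,\qquad z=g(x). \tag{1}
$$

The state space $\mathcal X$ is a product of open intervals, $f$ is real analytic, and $g$ is smooth. A vector field of the form (1) is called *admissible*.

Let $A$ be the set of nodes with a directed path to a sensor, including the sensors, and let $k=|A|$. These nodes form an autonomous subsystem that generates $y$.

**Definition 1.** Two states are *indistinguishable*, written $x\sim x'$, if they generate the same output near $t=0$. The triple $\{f,h,g\}$ is *globally functionally observable* if $x\sim x'$ implies $g(x)=g(x')$. It is *locally functionally observable at* $x$ if this implication holds for all $x'$ near $x$.

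Let $\nabla\mathcal O(x)$ be the span of the gradients at $x$ of all Lie derivatives $\mathcal L_f^\nu h_s$, $\nu\ge0$, $s\in S$. Theorem 2 of Ref. [2] gives local functional observability at $x_0$ when

$$
\dim\{\nabla\mathcal O(x)\}=\dim\{\nabla\mathcal O(x),\nabla g(x)\} \tag{2}
$$

around $x_0$. Its derivation uses a local decomposition that requires the left-hand side to be constant.

### A. Generic network dynamics

Fix any admissible model $F$ and perturb it without adding edges:

$$
f_i(u_i)=F_i(u_i)+\sum_\alpha\theta_{i\alpha}u_i^\alpha . \tag{3}
$$

The sum runs over monomials and includes the constant term. In the spirit of Ref. [10], "almost every $\theta$" refers to either of two ensembles.

- In the *polynomial ensemble*, the degree is at most a fixed $D\ge4k+1$ and $\theta$ carries Lebesgue measure.
- In the *power-series ensemble*, all degrees occur. The $\theta_{i\alpha}$ are independent and uniform on $[-\varepsilon/\alpha!,\varepsilon/\alpha!]$, for an arbitrary $\varepsilon>0$.

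In both cases $f$ is analytic. The sensors are never perturbed.

## III. Global functional observability of nonlinear networks

For $C\subseteq A$, let $N(C)$ be the set of nodes of $A$ that receive an edge from $C$. A set $B\subseteq A$ is *closed* if $I(i)\subseteq B$ for all $i\in B$. A *cycle cover* of $B$ is a permutation $\pi$ of $B$ such that every $j\to\pi(j)$ is an edge.

Closed sets are unions of strongly connected components, and every cycle lies in one component. Hence there is a largest closed set $P\subseteq A$, possibly empty, that has a cycle cover. Fix one such cover $\pi$.

**Definition 2.** A set $C\subseteq P\setminus S$ is *blind* if $N(C)\subseteq P$ and $|N(C)|=|C|$.

Since $\pi(C)\subseteq N(C)$, this is equivalent to $N(C)=\pi(C)$. Unions of blind sets are therefore blind, and there is a largest blind set $C^*$. We call

$$
R=A\setminus C^* \tag{4}
$$

the set of *reconstructible nodes*.

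**Theorem 1.** *Let $G$ and $S$ be arbitrary. For every admissible $F$ and almost every $\theta$, statements (i) and (ii) hold for all $g$.*

*(i) At every $x\in\mathcal X$, the space $\nabla\mathcal O(x)$ is spanned by the coordinate vectors $e_j$, $j\in A$. Hence the triple is locally functionally observable at every state if and only if $g$ depends only on $x_A$.*

*(ii) If $x\sim x'$, the nodes of $A$ at which the two trajectories differ form a blind set $C$. Both trajectories are at rest on $C$, on $N(C)$, and on all nodes upstream of these. Hence the triple is globally functionally observable whenever $g$ depends only on $x_R$.*

*The set $R$ cannot be enlarged:*

*(iii) If $g$ is not a function of $x_R$ alone, there is an admissible polynomial field such that global functional observability fails for all admissible fields sufficiently $C^1$-close to it.*

*Proof.* See Appendix B.

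Thus, $g$ is globally observable for every model and almost every perturbation if and only if it depends only on $x_R$. Part (i) also shows that condition (2) and its constant-rank hypothesis can be decided without computing any Lie derivative.

To find $R$, extend $\pi$ by the identity on $A\setminus P$ and replace each edge $j\to i$ within $A$ by $j\to\pi^{-1}(i)$. The blind sets are the subsets of $P\setminus S$ that no new edge leaves. Therefore, $R$ consists of the nodes with a path to $S\cup(A\setminus P)$ in the new graph. This construction is of Dulmage–Mendelsohn type [17]. Its cost is dominated by a bipartite matching, which takes $O(|E|\sqrt n)$ operations for $|E|$ edges [18]. If every node has a self-loop, we may take $\pi$ to be the identity, and $R=A$.

Theorem 1 also covers a measurement function $h$ of prescribed variables, provided $h$ is perturbed as in Eq. (3). It suffices to add a node $\dot\xi=h(x)$ and take it as the sensor.

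### A. Functional observability and embedding

For sampling times $0<t_1<\dots<t_m=T$, define

$$
\Psi(x_A)=\big(y(t_1),\dots,y(t_m)\big) \tag{5}
$$

on the states $x_A$ whose trajectories exist on $[0,T]$. We call $\Psi$ *faithful* on a set if $\nabla\Psi$ has rank $k$ at all of its points, and two of its points have the same image only when they are indistinguishable. For a generic network with $R=A$, a faithful map is an injective immersion.

**Theorem 2.** *Let $m\ge2k+1$.*

*(a) If $f$ satisfies Theorem 1(i), then $\Psi$ is faithful on its whole domain for almost all $(t_1,\dots,t_m)$.*

*(b) Suppose that every sensor has a self-loop, and fix any sampling times, for instance $t_a=a\tau$. For every admissible $F$ and almost every $\theta$ in the power-series ensemble, $\Psi$ is faithful on the set of states for which no measured signal is nonconstant and periodic with period at most $2T$.*

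*Proof.* See Appendix C.

The proof treats each sensor separately. In the bound on $m$, one may therefore replace $k$ by the largest number of nodes upstream of a single sensor. By Yorke's bound on periods [19], part (b) excludes no trajectory along which $\|\nabla f\|\le L<\pi/T$.

**Theorem 3.** *Suppose that every node has a self-loop, $S=\{s\}$, and $k\ge2$. Let $g$ be any function of $x_A$ that is not a function of $x_s$ alone. For any $2k$ sampling times, there is a nonempty $C^1$-open set of admissible fields for which the samples do not determine $g$. The same holds for the $2k$ derivatives $y,\dot y,\dots,y^{(2k-1)}$.*

*Proof.* See Appendix D.

The local reconstruction map of Ref. [2] now becomes a global one.

**Corollary.** *Let $f$ satisfy Theorem 1(i) and (ii), let $\Psi$ be faithful on a compact set $\mathcal K$, and let $g$ depend only on $x_R$. Then $g=\Phi\circ\Psi$ on $\mathcal K$ for a continuous map $\Phi$.*

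*Suppose also that no two distinct states of $\mathcal K$ are indistinguishable, which is automatic when $R=A$. Then $\Phi$ can be chosen smooth and globally Lipschitz. In this case, $\Psi$ may also be replaced by a differential embedding $(y,\dot y,\dots,y^{(\nu)})$ of sufficiently high order.*

*Proof.* See Appendix D.

In the second case, the reconstruction error is at most a constant times the error in the samples, uniformly on $\mathcal K$. The analogue of the coefficient of functional observability of Ref. [2] is $\kappa=\|\nabla g\,(\nabla\Psi)^+\|$, where $+$ denotes the pseudoinverse. It is bounded on $\mathcal K$ in both cases.

## IV. Observability of example networks

### A. Lorenz system: singularities and symmetry

Consider the Lorenz system with $\sigma\ne0$, output $y=x_1$, and a constant bias $\beta$:

$$
\dot x_1=\sigma(x_2-x_1),\qquad
\dot x_2=\rho x_1-x_2-x_1x_3+\beta,\qquad
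\dot x_3=x_1x_2-bx_3 .
$$

For $\beta=0$, the map $(y,\dot y,\ddot y)$ is singular on the plane $x_1=0$ [2]. On this plane $\partial y^{(3)}/\partial x_3=-\sigma^2x_2$, so one more derivative restores the rank except on the $x_3$ axis. That axis is invariant and has $y\equiv0$. It is truly unobservable, so "almost every" cannot be dropped from Theorem 1.

Any $\beta\ne0$ removes the defect. If $y=\dot y=0$, then $\ddot y=\sigma\beta$, so $x_1(t)$ vanishes to order at most two. The derivatives $y,\dots,y^{(4)}$ determine $x_2(t)$ to order three and $x_1(t)x_3(t)$ to order two. Hence they determine $x_3(0)$. The same argument applies to the variational equation, so these five derivatives define an injective immersion of $\mathbb R^3$. By Theorem 2(a), seven samples at generic times also give an injective immersion.

### B. Ring and star: local and global observability

Consider the ring $1\to2\to3\to1$ with a self-loop at node 2 and $S=\{1\}$. It is structurally observable in both the linear [4] and the local nonlinear [6] sense. However, $N(\{3\})=\{1\}$, so $\{3\}$ is blind. It is the only nonempty blind set, and $R=\{1,2\}$. Thus $x_2$ is globally observable, while the variable $x_3$ that drives the sensor need not be. For example,

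$$
\dot x_1=x_3^2-1,\qquad \dot x_2=x_1-x_2,\qquad \dot x_3=x_2
$$

has the indistinguishable equilibria $(0,0,\pm1)$. An indistinguishable pair persists under all small admissible perturbations.

The star $2\leftrightarrow1\leftrightarrow3$, with a self-loop at node 1 and $S=\{1\}$, behaves in the opposite way. No linear system on this graph is observable, since its matrix has a null vector supported on $\{2,3\}$. But the graph has no cycle cover, so $P=\emptyset$ and $R=A$. Almost every nonlinear dynamics on it is globally observable, with full rank at every state.

## V. Discussion

For generic network dynamics, functional observability is decided by the graph. Paths to the sensors decide the local question at every state. The only further global obstruction is a subnetwork at rest, whose equilibria can differ on a blind set. In networks with self-loops, a fixed sensor then needs no more samples than Takens' theorem requires of a generic measurement function.

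The results have three main limitations. First, they hold for almost every perturbation of an analytic model. A particular model, especially a symmetric one, may be exceptional and must still be tested by conditions such as Eq. (2). Second, the Lipschitz constant in the Corollary is finite but is not estimated, and it may be large. Third, we obtain the optimal count for samples but only a finite count for derivatives. Whether $2k+1$ derivatives always suffice remains open, as does the removal of the self-loop and period assumptions in Theorem 2(b).

## Appendix A: Genericity lemmas

In the appendices, we discard the nodes outside $A$. Every node then has a path to a sensor.

**Lemma 1.** *Let $E(\zeta,\theta)\in\mathbb R^m$ be defined on an open set, with $\zeta\in\mathbb R^d$ and $d<m$. Assume that $E$ and its first partial derivatives are continuous. For almost every $\theta$, there is no $\zeta$ at which $E=0$ and $\partial_\theta E$ has rank $m$.*

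*Proof.* Choose $m$ coordinates $\theta'$ of $\theta$. The set where $E=0$ and $\det\partial_{\theta'}E\ne0$ is $\sigma$-compact, so its projection to parameter space is measurable. Freeze the other coordinates of $\theta$. By the implicit function theorem, the set is covered by countably many $C^1$ graphs $\theta'=\psi(\zeta)$. Their images in $\mathbb R^m$ are null because $d<m$. Apply Fubini's theorem and take the union over the countably many choices of $\theta'$. ∎

A *tangent solution* along $x(t)$ is a solution of $\dot v=\nabla f(x(t))v$. We write $w_i=v_{I(i)}$. Since

$$
v_s^{(\nu)}(0)=\nabla\mathcal L_f^\nu h_s(x(0))\,v(0),
$$

analyticity shows that $v(0)$ is orthogonal to $\nabla\mathcal O(x(0))$ exactly when $v_S\equiv0$.

Perturb $f_i$ in the direction $\phi(u_i)$, keeping the initial conditions fixed. The first variations vanish at $t=0$ and satisfy

$$
\delta\dot x=\nabla f\,\delta x+\phi(u_i)\,e_i, \tag{A1}
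$$

$$
\delta\dot v=\nabla f\,\delta v+\nabla^2f[\delta x,v]+\big(\nabla\phi(u_i)\cdot w_i\big)e_i. \tag{A2}
$$

**Lemma 2.** *For almost every $\theta$, the following hold for all nodes $i$, all trajectories $x,x'$, and all tangent solutions $v$ along $x$.*

*(a) If $u_i\not\equiv u_i'$ and at least one of them is nonconstant, then $\dot x_i\not\equiv\dot x_i'$.*

*(b) If $u_i$ is nonconstant and $w_i\not\equiv0$, then $\dot v_i\not\equiv0$.*

*(c) The nodes at which a trajectory is constant form a closed set.*

*Proof.* (a) By analyticity, we may shift time and exchange the trajectories so that $u_i(0)\ne u_i'(0)$ and $\dot u_i(0)\ne0$. Choose a linear form $\ell$ that is nonzero on both $\dot u_i(0)$ and $u_i(0)-u_i'(0)$. Let $E$ consist of the Taylor coefficients of orders $0,\dots,2k$ of $\dot x_i-\dot x_i'$, with $\zeta=(x(0),x'(0))\in\mathbb R^{2k}$. Use the directions

$$
\phi_b(u)=\ell\big(u-u_i(0)\big)^b\,\ell\big(u-u_i'(0)\big)^{2k+1},\qquad b=0,\dots,2k,
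$$

which have degree at most $4k+1$.

Along $x'$ we have $\phi_b=O(t^{2k+1})$, which does not affect $E$. Along $x$ we have $\phi_b=c_bt^b+O(t^{b+1})$ with $c_b\ne0$. Equation (A1) then gives $\delta x=O(t^{b+1})$ and $\delta\dot x_i=c_bt^b+O(t^{b+1})$. The resulting $(2k+1)\times(2k+1)$ matrix is triangular and nonsingular. Lemma 1 excludes $E=0$.

(b) Shift time so that $\dot u_i(0)\ne0$ and $w_i(0)\ne0$, and choose $\ell$ nonzero on both vectors. Let $E$ consist of the Taylor coefficients of orders $0,\dots,2k$ of $\dot v_i$, with $\zeta=(x(0),v(0))$. For $\phi_b=\ell(u-u_i(0))^{b+1}$, Eq. (A1) gives $\delta x=O(t^{b+2})$. Equation (A2) then gives

$$
\delta\dot v_i=(b+1)\,\ell(\dot u_i(0))^b\,\ell(w_i(0))\,t^b+O(t^{b+1}).
$$

The matrix is again triangular and nonsingular, and Lemma 1 applies.

(c) Apply (b) with $v=\dot x$. If $u_i$ is nonconstant, then so is $x_i$. ∎

For a closed set $B$, let $\bar B=\{i:I(i)\subseteq B\}$, which contains $B$. The next lemma counts equations against unknowns, as in Refs. [7,20].

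**Lemma 3.** *For almost every $\theta$, the following hold for every nonempty closed set $B$ and every zero $p$ of the subsystem $f_B$.*

*(a) The matrix $\nabla f_B(p)$ is invertible, and $B\subseteq P$.*

*(b) The entries $J_{ij}=\partial_jf_i(p)$, with $i\in\bar B$ and $j\in I(i)$, are algebraically independent over $\mathbb Q$. They also avoid the zeros of any nonzero analytic function $Q$, defined for all real values of these entries and fixed in advance.*

*(c) If another zero $p'$ of $f_B$ differs from $p$ exactly on $C$, then at most $|C|$ nodes $i\in\bar B\cap N(C)$ satisfy $f_i(p)=f_i(p')$.*

*Proof.* (a) By Sard's theorem, zero is a regular value of $f_B$ for almost all values of the constant terms. A nonzero term in the expansion of the determinant gives a cycle cover of $B$.

(b) Suppose $Q(J)=0$. By analyticity, some partial derivative $Q'$ of $Q$, possibly $Q$ itself, satisfies $Q'(J)=0$ and $\partial Q'/\partial J_{ij}\ne0$ for some $i,j$. Take $E=(f_B(p),Q'(J))$ and $\zeta=p$. Constant perturbations vary the first block freely. Adding $x_j-p_j$ to $f_i$ varies only the last component. The rank is $|B|+1$, so Lemma 1 applies. There are countably many choices of $Q'$, and countably many polynomials with rational coefficients.

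(c) Suppose that a set $W$ of $|C|+1$ such nodes exists. Take

$$
E=\big(f_B(p),\,(f_i(p)-f_i(p'))_{i\in W}\big),\qquad \zeta=(p,p'_C).
$$

Constant perturbations vary the first block freely. For $i\in W$ and $j\in I(i)\cap C$, adding $x_j-p_j$ to $f_i$ varies only component $i$ of the second block. The rank is $|B|+|C|+1$, so Lemma 1 applies. ∎

## Appendix B: Proof of Theorem 1

For (i) and (ii), fix $\theta$ satisfying Lemmas 2 and 3.

*Part (i).* Suppose that a nonzero tangent solution has $v_S\equiv0$. Let $C=\{j:v_j\not\equiv0\}$, and let $B$ be the closed set of nodes at which $x$ is constant.

If $j\in C\setminus B$ and $j\to i$, then Lemma 2(b,c) gives $i\in C\setminus B$. Following a path from $j$ to a sensor gives a contradiction. Hence $C\subseteq B$.

Next, $N(C)\subseteq\bar B$. Indeed, a node $i\in N(C)\setminus B$ has $v_i\equiv0$ and $w_i\not\equiv0$, so $u_i$ is constant by Lemma 2(b).

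The columns of $\nabla f(x(t))$ indexed by $C$ are therefore constant, and $\dot v=Jv$ with $J=\nabla f(x(0))$. The span of the vectors $v(t)$ is invariant under $J$. Its complexification contains an eigenvector $\xi$, with eigenvalue $\lambda$ and support $C'\subseteq C$.

By Lemma 3(a), $\lambda\ne0$, so $C'\subseteq N(C')$. Equality is impossible, since $C'$ contains no sensor and each of its nodes has a path to one. Thus $|N(C')|>|C'|$.

Normalize one entry of $\xi$ to 1. For each $i\in N(C')$, the equation

$$
\sum_{j\in C'}J_{ij}\xi_j=\lambda\xi_i
$$

expresses one entry of row $i$ rationally in terms of the other entries of that row, $\lambda$, and $\xi$. Let $M$ be the number of entries in Lemma 3(b). They all lie in a field generated over $\mathbb Q$ by $M-|N(C')|+|C'|<M$ numbers. This contradicts their algebraic independence and proves the claim about $\nabla\mathcal O$.

Consequently, $k$ Lie derivatives form local coordinates for $x_A$ near every state. Every function of $x_A$ is then locally observable. Conversely, if $\partial_jg\ne0$ somewhere for a node $j\notin A$, a small change in $x_j$ changes $g$ but not $y$.

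*Part (ii).* Let $x\sim x'$ and suppose that $C=\{j:x_j\not\equiv x_j'\}$ is nonempty. It contains no sensor. Let $B$ be the closed set of nodes at which both trajectories are constant.

By Lemma 2(a), every edge from $C\setminus B$ ends in $C\setminus B$. As before, this forces $C\subseteq B$. Thus $p=x_B$ and $p'=x_B'$ are zeros of $f_B$ that differ exactly on $C$.

Let $i\in N(C)$. If $i\in B$, then $f_i(p)=f_i(p')=0$. If $i\notin B$, then $x_i\equiv x_i'$, so Lemma 2(a) shows that $u_i$ and $u_i'$ are constant. In both cases, $i\in\bar B$ and $f_i(p)=f_i(p')$. Lemma 3(c) gives $|N(C)|\le|C|$.

By Lemma 3(a), $C\subseteq B\subseteq P$, so $\pi(C)\subseteq N(C)$. Hence $N(C)=\pi(C)$, and $C$ is blind. Since $\pi$ preserves strongly connected components, $N(C)\subseteq B$. This proves the statement about nodes at rest.

*Part (iii).* If $g$ is not a function of $x_A$, observability fails for every admissible field. Otherwise, choose $p,p'$ with $p_R=p_R'$ and $g(p)\ne g(p')$. By continuity, we may assume that $p_j\ne p_j'$ for all $j\in C^*$. Define

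$$
F_{\pi(j)}=
\begin{cases}
(x_j-p_j)(x_j-p_j'), & j\in C^*,\\
x_j-p_j, & j\in P\setminus C^*,
\end{cases}
$$

and set the other components to zero. Consider the square system

$$
f_P(\xi)=0,\qquad f_{\pi(C^*)}(\xi')=0
$$

in the unknowns $(\xi_P,\xi'_{C^*})$. Here $\xi'=\xi$ outside $C^*$, and $\xi=p$ outside $P$. For $f=F$, the pair $(p,p')$ is a solution with invertible Jacobian. Every admissible $f$ that is sufficiently $C^1$-close to $F$ near these two points has a nearby solution, with $g(\xi)\ne g(\xi')$.

Only the nodes in $\pi(C^*)\subseteq P$ receive edges from $C^*$. Hence both trajectories are at rest on $P$. Outside $P$, they obey the same equations with the same initial conditions. They differ only on $C^*$, so $\xi\sim\xi'$. ∎

## Appendix C: Proof of Theorem 2

### 1. Generic sampling times

We adapt the dimension count of Ref. [16]. For a sensor $s$, consider either of the analytic functions

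$$
e(\zeta,t)=x_s(t)-x_s'(t),\quad \zeta=(x(0),x'(0)),
$$

$$
e(\zeta,t)=v_s(t),\quad \zeta=(x(0),v(0)).
$$

In both cases $\zeta\in\mathbb R^{2k}$. By Theorem 1(i), a failure of faithfulness gives a sensor and a point $\zeta$ for which one of these functions is not identically zero in $t$ but vanishes at every $t_a$.

Let $r_a+1$ be the order of the zero at $t_a$. The map $E=(\partial_t^{r_a}e(\zeta,t_a))_{a=1}^m$ vanishes. Its Jacobian with respect to the sampling times is diagonal and nonsingular. Apply Lemma 1 with the times as parameters, and take the union over the sensors and the integers $r_a$. This proves (a). ∎

### 2. Prescribed sampling times

It suffices to treat one sensor $s$ and its upstream nodes. Fix $\theta$ for which Lemmas 2 and 3 and Theorem 1 hold for this subsystem. We show that each possible failure is excluded, for almost every $\theta$, by Lemma 1 or Lemma 3.

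Write $u=u_s$, $w=w_s$, and $t_0=0$. Because of the self-loop, $u$ determines both $y$ and $\dot y=f_s(u)$. Call a trajectory *regular* if $y$ is neither constant nor periodic with period at most $2T$.

We perturb only $f_s$. Let $K(t,t')$ be the $(s,s)$ entry of the transition matrix of the variational equation, so that $K(t,t)=1$. By Eq. (A1),

$$
\delta y(t_a)=\int_0^{t_a}K(t_a,t)\,\phi(u(t))\,dt. \tag{C1}
$$

The variations (A1) and (A2) depend continuously on $\phi$ in the $C^1$ norm on a compact box containing the curves. A nonsingular matrix of variations obtained from smooth functions thus stays nonsingular when these are approximated by polynomials. We may therefore use bump functions to verify the rank in Lemma 1.

By Theorem 1(ii), indistinguishable trajectories differ by a constant vector supported on nodes at rest. So the relation $\sim$ persists for as long as either trajectory exists. Moreover, two indistinguishable states on one trajectory are equal.

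*Step 1: crossings.* Let $x$ be regular, and let $x'$ be any trajectory on $[0,T]$. We claim that, for all but countably many $t\in[0,T]$,

$$
u(t)=u'(t'),\quad t'\in[0,T]\quad\Longrightarrow\quad x(t)\sim x'(t'). \tag{C2}
$$

Let $Z$ be the set of pairs $(t,t')$ with $u(t)=u'(t')$ and $\dot y(t)\ne0$. Near such a pair, both outputs are invertible functions of time. They therefore satisfy scalar analytic equations $\dot y=\Gamma(y)$ and $\dot y'=\tilde\Gamma(y')$.

If the pair is not isolated in $Z$, then $\Gamma$ and $\tilde\Gamma$ agree at values accumulating at $y(t)$, so they coincide. Uniqueness of solutions gives $x(t)\sim x'(t')$. The claim follows because $Z$ has countably many isolated points and $\dot y$ has finitely many zeros in $[0,T]$.

Call a time $t$ *simple* if $u$ takes the value $u(t)$ only once on $[0,T]$. Taking $x'=x$ in Eq. (C2) shows that all but countably many times are simple.

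*Step 2: separation.* Suppose that $x\not\sim x'$ lie in the set of part (b) and have equal samples. Their outputs cannot both be constant, so we may assume that $x$ is regular.

Among pairs $t,t'\in[0,T]$ with $x(t)\sim x'(t')$, the shift $t'-t$ takes at most one value. Two values would make $y$ periodic with period at most $2T$. The shift is not zero. If it exists, both trajectories are regular, and we exchange them if necessary to make it positive.

By Step 1, for each $b=1,\dots,m$ there are simple times $t^*<t_b$, arbitrarily close to $t_b$, with $u(t^*)\notin u'([0,t_b])$. Choose one with $t^*>t_{b-1}$ and $K(t_b,t^*)>0$.

Let $\phi_b\ge0$ be a bump function that is positive at $u(t^*)$. By compactness, its support can be made so small that it misses $u'([0,t_b])$ and is visited by $u$ only at times near $t^*$. By Eq. (C1), the variation of $y(t_a)-y'(t_a)$ is zero for $a<b$ and positive for $a=b$. The parameter Jacobian of these $m$ differences thus has rank $m>2k$. Lemma 1 excludes the pair.

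Omitting $x'$ from this argument also gives

$$
\operatorname{rank}\partial_\theta\big(y(t_1),\dots,y(t_m)\big)=m
\quad\text{for every regular trajectory.} \tag{C3}
$$

*Step 3: rank along regular trajectories.* Suppose that $v\not\equiv0$ and $v_s(t_a)=0$ for all $a$.

First assume that $w$ and $\dot u$ are linearly independent at some time. They are then independent at all but finitely many times in $[0,T]$. For each $b$, choose such a time $t^*\in(t_{b-1},t_b)$ that is simple and has $K(t_b,t^*)>0$.

Near $u(t^*)$, the curve $u([0,T])$ is an embedded arc to which $w$ is not tangent. Take a smooth function that vanishes on this arc and has positive derivative along $w$. Multiply it by a nonnegative bump function of small support, positive at $u(t^*)$, to obtain $\phi_b$. Then $\delta x\equiv0$, and Eq. (A2) gives

$$
\delta v_s(t_a)=\int_0^{t_a}K(t_a,t)\,\nabla\phi_b(u(t))\cdot w(t)\,dt .
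$$

This is zero for $a<b$ and positive for $a=b$. Lemma 1, with $\zeta=(x(0),v(0))$, excludes this case.

Otherwise, $w=\alpha(t)\dot u$ on an interval where $\dot y\ne0$. There,

$$
v_s=\alpha\dot y,\qquad \dot v_s=\nabla f_s\cdot w=\alpha\ddot y,
$$

so $\alpha$ is constant. The tangent solution $v-\alpha\dot x$ has zero sensor component, and therefore vanishes by Theorem 1(i). Hence $\alpha\ne0$ and $\dot y(t_a)=0$ for all $a$. We exclude this by Lemma 1 with $\zeta=x(0)\in\mathbb R^k$, in two cases.

If the samples $y(t_a)$ take at most $k$ distinct values, they satisfy at least $m-k\ge k+1$ independent linear relations of the form $y(t_a)=y(t_{a'})$. By Eq. (C3), these relations have full rank in $\theta$.

If they take more than $k$ values, choose $k+1$ sampling times with distinct values $c_1,\dots,c_{k+1}$. Set $\phi_b=\chi((y-c_b)/\eta)$, where $\chi$ is a bump function with $\chi(0)=1$. Since $y=c_b$ at only finitely many times, $\delta x\to0$ uniformly as $\eta\to0$. At the chosen times, the matrix of variations

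$$
\delta\dot y=\phi_b(u)+\nabla f_s\cdot\delta x
$$

therefore tends to the identity. The corresponding $k+1$ equations $\dot y=0$ have full rank in $\theta$.

*Step 4: rank at constant outputs.* By Lemma 2(c), the state is an equilibrium. Let $J$ be its Jacobian. Let $Q(J)$ be the determinant of the matrix with rows $e_s^{\mathsf T}e^{Jt_a}$, $a=1,\dots,k$. The Cauchy–Binet formula gives

$$
Q(\eta J)=\eta^{k(k-1)/2}\det\!\big[t_a^r/r!\big]\,\det\!\big[e_s^{\mathsf T}J^r\big]+O\big(\eta^{k(k-1)/2+1}\big),
$$

where $r=0,\dots,k-1$. The first determinant is a nonzero multiple of a Vandermonde determinant. The second is nonzero by Theorem 1(i).

Thus, if an equilibrium exists, the fixed analytic function $Q$ is not identically zero on matrices with the pattern of $G$. By Lemma 3(b), $Q(J)\ne0$ at every equilibrium for almost every $\theta$. Hence $\nabla\Psi$ has rank $k$ there. ∎

## Appendix D: Proofs of Theorem 3 and the Corollary

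*Proof of Theorem 3.* Choose $p,p'$ with $p_s=p_s'$, $g(p)\ne g(p')$, and $p_j\ne p_j'$ for all $j\ne s$. Then $u_i(p)\ne u_i(p')$ for every node $i$. For $i\ne s$ this follows from the self-loop. For $i=s$ it holds because $s$ has another input.

For each node other than $s$, select the first edge of a shortest path to $s$. Let $J$ and $J'$ have entry 1 on these edges and zero elsewhere off the diagonal. Give them $2k$ distinct negative diagonal entries in total. These entries are their eigenvalues.

The eigenvector of $J$ for $J_{jj}$ is supported on the selected path from $j$ to $s$. Along each edge $l\to i$ of this path, it satisfies $(J_{jj}-J_{ii})\xi_i=\xi_l$. Its sensor component is therefore nonzero. The same holds for $J'$.

Hermite interpolation at the two distinct points $u_i(p)$ and $u_i(p')$ gives an admissible polynomial field with equilibria $p,p'$ and Jacobians $J,J'$. The map

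$$
(x,x')\mapsto\Psi(x)-\Psi(x')\in\mathbb R^{2k}
$$

vanishes at $(p,p')$. In the eigenvector bases, its Jacobian is $[e^{\lambda_lt_a}]$, up to nonzero column factors. This matrix is invertible, because a nontrivial sum of $2k$ real exponentials has at most $2k-1$ real zeros. With derivatives in place of samples, it is a Vandermonde matrix.

The zero therefore persists under all $C^1$-small perturbations of the field, with different values of $g$ at the two states. Both states lie in basins of stable equilibria, so they are not among the periodic states excluded in Theorem 2(b). ∎

*Proof of the Corollary.* By Theorem 1(ii), $g$ is constant on the fibers of $\Psi|_{\mathcal K}$. Since $\mathcal K$ is compact, the induced map $\Phi$ on $\Psi(\mathcal K)$ is continuous.

In the second case, $\Psi$ is an immersion near $\mathcal K$ and is injective on $\mathcal K$. It therefore embeds a neighborhood of $\mathcal K$. A partition of unity extends $g\circ\Psi^{-1}$ from $\Psi(\mathcal K)$ to a smooth map with compact support, which is Lipschitz.

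For derivatives, Theorem 1(i) gives each point of $\mathcal K$ a neighborhood that is embedded at some finite order. Finitely many such neighborhoods cover $\mathcal K$. The pairs that lie in no common one form a compact set of distinguishable pairs. By analyticity, each of these pairs is separated at a finite order, and this is an open condition. Hence one order works on all of $\mathcal K$, and the same extension argument applies. ∎
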